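\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\Map}{Map}
\newcommand{\co}{\mathcal O}
\newcommand{\bbz}{\mathbb Z}
\newcommand{\bbd}{\mathbb D}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Orientals, adjoints, and paracyclic structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the $(\infty,n)$-categories whose Street nerve admits a paracyclic structure. They are the $*$-autonomous ones in which every cell of odd dimension at least three has both adjoints; no adjoints are required in even dimensions. The paracyclic structure is then unique up to contractible choice, and cyclic structures are the homotopy fixed points of a resulting circle action.
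\end{abstract}
\maketitle

\section{Introduction}

A cyclic object in the sense of Connes \cite{Connes} is a simplicial object whose simplices can be rotated. For each $j$ there is an automorphism $t$ of the $j$-simplices which shifts the vertices by one place and satisfies $t^{j+1}=1$. Omitting this equation gives the \emph{paracyclic} objects of \cite{GJ}, and omitting invertibility as well gives the \emph{duplicial} objects of Dwyer and Kan \cite{DK}.

The simplices in the nerve of a higher category are directed. A rotation has to exchange inputs with outputs, so one expects it to express some form of duality. Garner, Lack and Slevin \cite{GLS} made this precise in dimensions one and two; see also \cite{Slevin}. They classified the duplicial structures on nerves of categories and bicategories. They deduced that a category with paracyclic nerve is a groupoid, and that a monoidal category with paracyclic nerve is $*$-autonomous in the sense of Barr \cite{Barr}. The link between cyclic symmetry and two-dimensional duality has since been developed for cyclic operads \cite{MW} and for $2$-Segal sets \cite{CMS}. We know of no corresponding result for nerves in higher dimensions.

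One might guess that a rotation of the nerve requires adjoints for cells of every dimension, as in the cobordism hypothesis \cite{Lurie}. A simple example shows that this is wrong. A commutative monoid $M$ can be regarded as an $n$-category with only one cell in each dimension below $n$. Its nerve consists of $M$-valued $n$-cocycles, where the cocycle condition equates the sum over the even faces of an $(n+1)$-simplex with the sum over the odd faces. When $n$ is even this condition depends only on the cyclic order of the vertices, and the nerve is a cyclic set whether or not $M$ has inverses.

Our main result, Theorem~\ref{thm:main}, settles the question in every finite dimension. The Street nerve of an $(\infty,n)$-category $C$ admits a paracyclic structure if and only if $C$ is $*$-autonomous, which is a condition on its $1$-cells, and every $k$-cell of $C$ with $k=3,5,7,\ldots$ has a left and a right adjoint. Moreover the space of paracyclic structures is then contractible. Thus being paracyclic is a \emph{property} of a nerve, and it detects dualizability in exactly the odd dimensions. In particular every $(\infty,n)$-category with adjoints has a canonical paracyclic nerve. The uniqueness also gives a circle action on the space of these nerves, whose homotopy fixed points are the cyclic ones.

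The proof has three parts. We first show that a paracyclic structure preserves the universal properties of horn fillers, and we extract the adjoints from this. We do not assume any compatibility between the rotation and composition or invertible cells. This part also applies to the ordinary nerve of a strict $n$-category.

The second part goes in the other direction. Given the adjoints, we fill certain outer horns, using invertible cells in odd dimensions and counits of adjunctions in even ones. In dimension two the fillers are right liftings, as was discovered in \cite{GLS}.

In the third part we use these fillers to extend a simplex uniquely to an infinite band of simplices, on which the rotation acts by translation. The device of obtaining a rotation from a unique extension to a larger diagram is familiar from the paracyclic structure on Waldhausen's construction; see \cite{DKSS,Heine}. Throughout, the pasting theorem of Campion \cite{Campion} allows us to calculate in weak higher categories using Steiner's chain complexes \cite{Steiner}.

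\section{Nerves, paracyclic structure, and duality}

This section fixes notation and collects the known results that we use.

\subsection{Higher categories}

Fix a finite $n$. By an \emph{$n$-category} we mean a flagged $(\infty,n)$-category \cite{AF}: a presheaf of spaces on Joyal's category $\Theta_n$ satisfying the Segal conditions. It is \emph{complete} if it also satisfies the completeness conditions of \cite{Rezk}. The complete $n$-categories are the $(\infty,n)$-categories in the usual sense, while the strict $n$-categories are those given by presheaves of sets. We regard all of these as flagged $(\infty,\infty)$-categories, so that they receive maps from strict $\omega$-categories of any dimension. Cells of dimension greater than $n$ are invertible.

For parallel $(k-1)$-cells $p,q$ of $C$ we write $C(p,q)$ for the hom-category whose objects are the $k$-cells $p\to q$. Notions such as adjunction are applied to $k$-cells by viewing them as $1$-cells of a hom-category. A functor is \emph{$0$-surjective} if it is essentially surjective, and \emph{$(r+1)$-surjective} if in addition it is $r$-surjective on each hom. It is an \emph{equivalence} if it is $r$-surjective for all $r$; this says precisely that it induces an equivalence of completions.

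\subsection{Steiner complexes}\label{sect:steiner}

A \emph{strong Steiner complex} is an augmented chain complex of free abelian groups with a unital and strongly loop-free basis \cite{Steiner}. Strong loop-freeness means that the basis can be ordered so that each element $a$ comes after the negative terms of $\partial a$ and before the positive ones.

Such a complex determines a strict $\omega$-category, which we denote by the same letter. A $k$-cell $x$ is a table of non-negative chains $x_i^\pm$ for $0\le i\le k$, such that $x_k^-=x_k^+$, $\partial x_{i+1}^\pm=x_i^+-x_i^-$, and $x_0^\pm$ have augmentation $1$. We call $x_k^\pm$ the \emph{top chain}, and also write $x_i^\pm$ for the $i$-dimensional source and target cells of $x$. Unitality says that each basis element $a$ is the top chain of a cell in which $x_i^-$ and $x_i^+$ have no common term for $i<k$. This cell is unique, and is called the \emph{atom} $a$. We use the following facts.

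\begin{enumerate}[(S1)]
\item The $k$-cells between parallel $(k-1)$-cells $p$ and $q$ correspond to the non-negative $k$-chains with boundary $q-p$, and they compose by addition.
\item Every $k$-cell is a composite, along $(k-1)$-cells, of cells whose top chain is a single basis element. A cell with top chain $a$ is obtained from the atom $a$ by whiskering successively with cells of dimensions $1,\ldots,k-1$.
\item If $K$ is obtained from a subcomplex $K'$ by adding one basis element of degree $k$, then $K$ is the pushout of $K'\leftarrow\partial\bbd_k\to\bbd_k$ in flagged $(\infty,\infty)$-categories. Here $\bbd_k$ is the $k$-globe, attached as the new atom.
\end{enumerate}
The first is immediate, the second follows from \cite[Proposition~5.1]{Steiner}, and the third is a case of \cite[Theorems B and C]{Campion}.

Suppose that $K$ has dimension $k$, and that the atom $a$ occurs exactly once in the top chain of a $k$-cell $x$. By (S2), $x$ is a whiskering of $a$ by cells not involving $a$. Given a map $K\setminus\{a\}\to C$, the whiskers define a functor $W$ from the hom-category in which the image of $a$ should lie to the one in which the image of $x$ should lie. We call $W$ the \emph{context} of $a$ in $x$.

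The context does not depend on the chosen expression for $x$. Indeed, for $A\in\Theta$, the effect of $W$ on diagrams of shape $A$ is induced by a map from the $k$-fold suspension of $A$ to the strong Steiner complex obtained by substituting this suspension for $a$ in $K$. On chains, that map is determined by $x$.

\subsection{The Street nerve}\label{sect:nerve}

The \emph{oriental} $\co_j$ \cite{Street} is the strong Steiner complex whose basis consists of the faces of $\Delta^j$, with
\begin{equation}\label{eq:sign}
\partial[v_0,\ldots,v_k]=\sum_i(-1)^{k-1+i}[v_0,\ldots,\widehat{v_i},\ldots,v_k].
\end{equation}
These signs differ from Street's in even dimensions. They make a triangle a $2$-cell $gf\Rightarrow h$, as in \cite{GLS}, and they always put the last face in the source. The orientals form a cosimplicial object, in which a surjection sends the top atom to an identity on the top atom. Reversing the order of the vertices has the effect of reversing the cells of odd dimension.

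The \emph{Street nerve} of $C$ is the simplicial space $X=NC$ with $X_j=\Map(\co_j,C)$; see \cite{Loubaton,GH} for its role in the weak setting. For strict $C$ it is the usual simplicial set. A simplex is \emph{thin} if its top cell is invertible. By (S3), a map from a subcomplex $L\subseteq\Delta^j$ to $X$ is the same as a map to $C$ from the corresponding subcomplex $\co(L)\subseteq\co_j$.

In particular, a sphere $\gamma\colon\partial\Delta^j\to X$ determines a parallel pair of $(j-1)$-cells, and the fillers of $\gamma$ are the objects of the resulting hom-category $C(\gamma)$. Every parallel pair arises in this way, by means of the standard collapse $\co_j\to\bbd_j$.

Let $\pi\colon[l]\to[j]$ be a surjection and let $h\colon L\to X$. A \emph{$\pi$-extension} of $h$ is an $l$-simplex together with an identification of its restriction to $\pi^{-1}L$ with $h\pi$. Let $Q$ be the pushout of the chain complexes $\co(L)\leftarrow\co(\pi^{-1}L)\to\co_l$. Its basis consists of the faces of $L$ and the \emph{new} faces, meaning those of $\Delta^l$ outside $\pi^{-1}L$.

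Suppose that the $(l-1)$-skeleton of $Q$ is a strong Steiner complex, and that $\co_l\to Q$ sends the new atoms of dimension less than $l$ to atoms. Attaching the new faces one at a time and using (S3), we obtain the following description.

\begin{enumerate}[(S1)]
\setcounter{enumi}{3}
\item A $\pi$-extension of $h$ is an extension of $\co(L)\to C$ to the $(l-1)$-skeleton of $Q$, together with an $l$-cell between the images of the source and the target of the top atom of $\co_l$.
\end{enumerate}

\subsection{Paracyclic structure}\label{sect:para}

The paracyclic category $\Lambda_\infty$ has the same objects as $\Delta$. A morphism $[l]\to[j]$ is an order-preserving map $f\colon\bbz\to\bbz$ with $f(i+l+1)=f(i)+j+1$. A \emph{paracyclic structure} on a simplicial space $X$ is an extension of $X$ to a presheaf of spaces on $\Lambda_\infty$. These extensions form a space. For a simplicial set we recover the classical notion.

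The map $i\mapsto i-1$ induces the rotation $t\colon X_j\to X_j$, and the maps $T=t^{j+1}$ form an automorphism of the simplicial space $X$. The \emph{extra degeneracy} $s_{-1}=ts_j\colon X_j\to X_{j+1}$ satisfies
\[
d_0s_{-1}=1,\qquad d_{i+1}s_{-1}=s_{-1}d_i\quad(i<j),\qquad d_{j+1}s_{-1}=t.
\]

The faces of $\Delta^j$ correspond to the non-empty subsets of $\bbz$ with period $j+1$, and $t$ merely changes the origin. It therefore induces equivalences $\Map(L,X)\simeq\Map(tL,X)$, compatible with restriction, where $tL$ is obtained from $L\subseteq\Delta^j$ by adding $1$ modulo $j+1$ to each vertex. In the same way, suppose that the last fibre of a surjection $\pi$ has $b+1$ elements, and let $\pi'$ be obtained by moving this fibre to the front. Then $t^{b+1}$ is an equivalence from the $\pi$-extensions of $h$ to the $\pi'$-extensions of $th$.

\subsection{Adjoints and dualizing cells}

A $2$-cell $\alpha\colon gf\Rightarrow e$ is a \emph{right lifting} of $e$ through $g$ if, for each $z$ parallel to $f$, pasting with $\alpha$ is an equivalence $C(z,f)\to C(gz,e)$. Dually it is a \emph{right extension} of $e$ along $f$ if each $C(z,g)\to C(zf,e)$ is an equivalence. We call $\alpha$ a \emph{counit} if $e$ is invertible and $e^{-1}\alpha$ is the counit of an adjunction $e^{-1}g\dashv f$ in the homotopy $2$-category. The following facts are standard.

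\begin{enumerate}[({A}1)]
\item A counit is a right lifting and a right extension. If $e$ is invertible and $g$ has a right adjoint, then a right lifting of $e$ through $g$ exists, and every such lifting is a counit.
\item Counits are preserved by functors, by whiskering with invertible $1$-cells, by moving an invertible factor between $g$ and $f$, and by reversing the $1$-cells.
\item If $\alpha\colon gef\Rightarrow e_0$ and $\alpha'\colon g'f'\Rightarrow e$ are counits, then so is their nested composite $(gg')(f'f)\Rightarrow e_0$.
\end{enumerate}

The next definition is the many-object form of Barr's \cite{Barr}; compare \cite{CKS}.

\begin{definition}
A $1$-cell $\epsilon\colon y\to x$ is \emph{dualizing} if it has a right lifting through every $1$-cell with target $x$, it has a right extension along every $1$-cell with source $y$, and a $2$-cell $gf\Rightarrow\epsilon$ is a right lifting if and only if it is a right extension. An $n$-category is \emph{$*$-autonomous} if every object is both the source of a dualizing $1$-cell and the target of one.
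\end{definition}

For example, if all $1$-cells have both adjoints, then the identities are dualizing by (A1) and its dual. The following lemma adapts the fact that the dualizing object of a monoidal category is unique up to an invertible object \cite{BD}.

\begin{lemma}\label{lem:dualizing}
In a complete $n$-category, the space of dualizing $1$-cells with a given target is empty or contractible, and likewise for a given source.
\end{lemma}

\proof
Let $\epsilon\colon y\to x$ and $\epsilon'\colon y'\to x$ be dualizing, and choose right liftings $\alpha\colon\epsilon'f\Rightarrow\epsilon$ and $\alpha'\colon\epsilon f'\Rightarrow\epsilon'$. Both are right extensions, and hence so is their pasting $\epsilon'ff'\Rightarrow\epsilon'$. It is therefore a right lifting. The same argument applies to the identity $\epsilon'1\Rightarrow\epsilon'$, and so $ff'\simeq1$. Similarly $f'f\simeq1$. Thus $f$ is invertible, and so is $\alpha$, being a right extension along an invertible $1$-cell.

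Conversely, any pair $(f,\alpha)$ of invertible cells is a right extension, and hence a right lifting. So the space of paths from $\epsilon$ to $\epsilon'$ is the space of right liftings of $\epsilon$ through $\epsilon'$, which is contractible. The second statement is dual.
\endproof

\section{Universal simplices}

In this section $C$ is any $n$-category, not necessarily complete, and $X=NC$. We show that a paracyclic structure on $X$ forces the two conditions described in the introduction.

\subsection{Universal fillers}

Let $\tau$ be a $j$-simplex with $j\ge2$, let $k$ be a vertex, and put $\rho=d_k\tau$. Suppose first that the face $d_k$ lies in the source of the top atom, and let $W$ be its context there. The functor $W$ and the target $c$ of $\tau$ depend only on the horn $\Lambda^j_k\to X$ of $\tau$. The fillers of this horn are the pairs consisting of an object $z$ of the domain of $W$ and a cell $Wz\to c$. For each $z$ there is a functor
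\[
U_z\colon C(z,\rho)\to C(Wz,c),\qquad\theta\mapsto\tau\circ W\theta .
\]
If $d_k$ lies in the target, we have instead $U_z\colon C(\rho,z)\to C(c,Wz)$, where $c$ is the source. We shall write out only the first case; the second is obtained by reversing arrows.

\begin{definition}
The simplex $\tau$ is \emph{universal at $k$} if every $U_z$ is an equivalence. It is \emph{$r$-universal at $k$} if every $U_z$ is $r$-surjective.
\end{definition}

\begin{example}\label{ex:universal}
A triangle is universal at $2$ just when it is a right lifting, and universal at $0$ just when it is a right extension. If the context $W$ is an equivalence, then the horn has a thin filler, and by the Yoneda lemma a filler is universal just when it is thin.

This applies to a degenerate simplex $s_i\sigma$ at the vertices $i$ and $i+1$. The degeneracy sends the face in question, with or without its whiskers, to the top atom. So the whiskers become identities, and $s_i\sigma$ is universal at both vertices.
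\end{example}

\subsection{Cylinders}

We next describe universality in terms of simplices of higher dimension. Let $h\colon\Lambda^j_k\to X$ be a horn, choose a vertex $i\ne k$, and let $\pi\colon[j+1]\to[j]$ be the surjection which repeats $i$. A \emph{cylinder} on $h$ is a $\pi$-extension of $h$.

A cylinder has three new faces of dimension $j$. One of them, $\theta$, is opposite the vertex lying over $k$. The other two are fillers of $h$, and they have opposite signs in \eqref{eq:sign}. We call them $\tau_0$ and $\tau_1$, where $\tau_1$ has the same sign as $\theta$, and we put $\rho_0=d_k\tau_0$ and $\rho_1=d_k\tau_1$.

\begin{lemma}\label{lem:cylinder}
Let $\tau$ be a filler of $h$.
\begin{enumerate}[(a)]
\item A cylinder is thin if and only if it is universal at the vertex opposite $\tau_0$.
\item The simplex $\tau$ is $0$-universal at $k$ if and only if every filler of $h$ is the face $\tau_0$ of a thin cylinder with $\tau_1=\tau$.
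\item It is $(r+1)$-universal at $k$ if and only if it is $0$-universal at $k$ and every thin cylinder with $\tau_1=\tau$ is $r$-universal at the vertex opposite $\theta$.
\end{enumerate}
\end{lemma}

\proof
We apply (S4). The $j$-skeleton of $Q$ is obtained from $\co_j$ by replacing the face $\rho$ opposite $k$ with $\rho_0,\theta,\rho_1$, and the top face with $\tau_0,\tau_1$. The top face of $\co_{j+1}$ has boundary $\pm(\theta+\tau_1-\tau_0)$ in $Q$, and so $\partial\theta=\rho_1-\rho_0$. Making the same replacements in the ordering of the basis of $\co_j$ shows that the skeleton is strongly loop-free.

The projection $Q\to\co_j$ sends basis elements of degree less than $j$ to basis elements. So if a cell of $Q$ of dimension at most $j$ has a single basis element as its top chain, and projects to an atom of the same dimension, then it is an atom. This applies to the images of $\rho_0,\rho_1,\tau_0,\tau_1$. The image of $\theta$ is a cell from the atom $\rho_0$ to the atom $\rho_1$, and so it too is an atom. Thus (S4) applies.

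The source and target of the top atom of $\co_{j+1}$ both project to the top atom of $\co_j$. Hence in $Q$ one of them is the atom $\tau_0$, and by (S1) the other is $\tau_1\circ W\theta$. A cylinder with $\tau_1=\tau$ therefore consists of a filler $\tau_0$, a cell $\theta\colon\rho_0\to\rho_1$, and a cell between $U_{\rho_0}(\theta)$ and $\tau_0$, whose direction depends only on $j$, $i$ and $k$.

This proves (b). It also shows that the context of $\tau_0$ is the identity, which gives (a), and that the context of $\theta$ is $U_{\rho_0}$. So a thin cylinder is $r$-universal at the vertex opposite $\theta$ just when $U_{\rho_0}$ is $r$-surjective on all the homs into $\theta$ or, in the other direction, on all the homs out of $\theta$. Every $\theta$ occurs in a thin cylinder, and (c) follows.
\endproof

\subsection{Rotating universal simplices}

For the rest of this section we fix a paracyclic structure on $X$.

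\begin{theorem}\label{thm:rotation}
A simplex $\tau$ of dimension $j\ge2$ is universal at $k$ if and only if $t\tau$ is universal at $k+1$ modulo $j+1$.
\end{theorem}

\proof
First consider the case $k<j$. We use only cylinders with $i<j$; such an $i\neq k$ exists since $j\ge2$. By Section~\ref{sect:para}, $t$ is an equivalence from these cylinders on $h$ to the cylinders on $th$ with repeated vertex $i+1$. None of $\tau_0,\tau_1,\theta$ is the last face, so $t$ raises each of their indices by one. It thus preserves their relative signs, and so respects the labelling.

We show by descending induction on $l$ that $t$ preserves and reflects thinness of such cylinders of dimension $l$. This is trivial for $l>n$. Suppose that it holds in all dimensions greater than $l$, where $l\ge2$. Then Lemma~\ref{lem:cylinder}(b) shows that $t$ preserves and reflects $0$-universality, for simplices of any dimension at least $l$ and at any vertex other than the last. By Lemma~\ref{lem:cylinder}(c) and induction on $r$, the same holds for $r$-universality, and hence for universality. Lemma~\ref{lem:cylinder}(a) now gives the claim for cylinders of dimension $l$. This completes the induction, in the course of which we have proved the theorem for $k<j$.

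The same argument, with no restriction on the vertices, shows that the simplicial automorphism $T$ preserves and reflects universality at each vertex. Finally let $k=j$. By the first case, $\tau$ is universal at $j$ if and only if $t^{-j}\tau$ is universal at $0$, and this holds if and only if $Tt^{-j}\tau=t\tau$ is universal at $0$.
\endproof

A face of a simplex is \emph{spanning} if it contains both the first and the last vertex.

\begin{definition}
A simplex of positive dimension is \emph{balanced} if its spanning edge is dualizing, and each spanning face of dimension at least $2$ is universal at its first and last vertices. The simplex itself counts as one of its faces.
\end{definition}

\begin{proposition}\label{prop:balanced}
Every simplex of the form $s_{-1}\sigma$ is balanced, and $C$ is $*$-autonomous.
\end{proposition}

\proof
Let $\sigma$ have dimension $j\ge1$. Then $s_j\sigma$ is universal at $j$ and $j+1$ by Example~\ref{ex:universal}. So $s_{-1}\sigma=ts_j\sigma$ is universal at $j+1$ and $0$ by Theorem~\ref{thm:rotation}. The spanning faces of $s_{-1}\sigma$ are again extra degeneracies, so it remains to show that each edge $\epsilon_x=s_{-1}x\colon tx\to x$ is dualizing.

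For $g\colon a\to x$, the triangle $s_{-1}g$ is a $2$-cell $g\circ tg\Rightarrow\epsilon_x$ which is both a right lifting and a right extension. Since $t$ is invertible, every $1$-cell with source $tx$ has the form $tg$. So the required liftings and extensions exist. Being unique up to equivalence, they are all equivalent to triangles $s_{-1}g$, and so the two classes coincide. Finally, every object has the form $tx$.
\endproof

\subsection{Adjoints from rotation}

To construct adjoints we rotate a hom-category in two ways, one covariant and the other contravariant. The argument is modelled on the relation between companions, conjoints and adjunctions in a double category \cite{GP}.

\begin{theorem}\label{thm:adjoints}
If $NC$ admits a paracyclic structure, then every cell of $C$ of odd dimension at least $3$ has a left and a right adjoint.
\end{theorem}

\proof
Let $m\ge2$ be even, let $\gamma\colon\partial\Delta^m\to X$, and put $H=C(\gamma)$ and $H'=C(t\gamma)$. Every $(m+1)$-cell of $C$ is a $1$-cell of such an $H'$, so it suffices to show that the $1$-cells of $H'$ have both adjoints.

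Let $\pi_{ab}$ be the surjection onto $[m]$ with $a+1$ elements over $0$, with $b+1$ elements over $m$, and with one element over each other vertex. The new faces for a $\pi_{ab}$-extension of $\gamma$ are indexed by pairs $(\alpha,\beta)$ of faces of $\Delta^a$ and $\Delta^b$. Such a pair has dimension $m+|\alpha|+|\beta|$, where bars denote dimension. The rotation $t^{b+1}$ identifies these extensions with the $\pi'_{ab}$-extensions of $t\gamma$, in which $\beta$ lies over $0$ and $\alpha$ lies over $1$. The identification is natural in $[a]$ and $[b]$.

In both cases (S4) applies. To order the basis of $Q$, replace the top face of $\co_m$ by the new faces, in their order in $\co_{a+m+b}$. Moreover the image in $Q$ of a new atom is an atom: below degree $m$ its table is that of the top atom of $\co_m$, and in the remaining degrees the quotient map only deletes terms. Since $m$ is even, \eqref{eq:sign} shows that for $|\alpha|+|\beta|>0$ the differentials before and after rotation are
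\begin{equation}\label{eq:squares}
\begin{aligned}
\partial(\alpha,\beta)&=(-1)^{|\beta|}(\partial\alpha,\beta)+(\alpha,\partial\beta),\\
\partial'(\alpha,\beta)&=-(\partial\alpha,\beta)+(-1)^{|\alpha|}(\alpha,\partial\beta).
\end{aligned}
\end{equation}

Thus a $1$-cell $f\colon x\to y$ of $H$ can be regarded as a $\pi_{10}$-extension, which rotates to a $1$-cell $f^*\colon ty\to tx$ of $H'$. It can also be regarded as a $\pi_{01}$-extension, which rotates to a $1$-cell $f_*\colon tx\to ty$. Both operations preserve identities. Both are equivalences on spaces of $1$-cells, so every $1$-cell of $H'$ has the form $f^*$ for some $f$, and also the form $f_*$ for some $f$. It is therefore enough to prove that $f^*\dashv f_*$.

A $\pi_{11}$-extension is a square in $H$. It has objects $x_{pq}$, edges $A_q\colon x_{0q}\to x_{1q}$ and $B_p\colon x_{p0}\to x_{p1}$, and a $2$-cell $B_1A_0\Rightarrow A_1B_0$. By \eqref{eq:squares} it rotates to a $2$-cell
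\[
A_1^*\,(B_1)_*\Rightarrow(B_0)_*\,A_0^*
\]
of $H'$. Let $R$ be the commutative square with $A_0=B_0=1$ and $A_1=B_1=f$, and let $S$ be the one with $A_0=B_0=f$ and $A_1=B_1=1$. They rotate to $2$-cells $\epsilon\colon f^*f_*\Rightarrow1$ and $\eta\colon1\Rightarrow f_*f^*$ respectively.

Now let $(a,b)$ be $(2,1)$ or $(1,2)$. Consider the commutative diagram $[a]\times[b]\to H$ determined by $f$, with $x_{pq}=x$ for $p+q\le1$ and $x_{pq}=y$ otherwise. It defines a thin $\pi_{ab}$-extension $\kappa$ with five new faces of codimension one. These are the squares $R$ and $S$, a degenerate outer square, and two degenerate triangles.

By \eqref{eq:squares}, both before and after rotation, the outer square shares its side of the boundary only with one of the triangles. Its context is therefore composition with an identity, and is an equivalence. By Example~\ref{ex:universal} and Theorem~\ref{thm:rotation}, the rotation of $\kappa$ is again thin. Its top cell is thus an equivalence between the pasting of $\eta$ with $\epsilon$ and the degenerate outer square. In the homotopy $2$-category of $H'$, the two choices of $(a,b)$ give
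\[
(\epsilon f^*)(f^*\eta)=1_{f^*}\qquad\text{and}\qquad(f_*\epsilon)(\eta f_*)=1_{f_*}.
\]
These are the triangle identities.
\endproof

\section{Filling outer horns}

We now drop the paracyclic structure and construct balanced simplices from adjoints. Fix $j\ge2$, write $\infty$ for the last vertex of $\Delta^j$, and let $K\subseteq\co_j$ be the oriental on the vertices $1,\ldots,j-1$.

\subsection{Cones}

We denote the operation of adding a first or last vertex to a chain by juxtaposition. For chains of positive degree, \eqref{eq:sign} gives
\begin{equation}\label{eq:cone}
\partial(u\infty)=-u-(\partial u)\infty,\qquad\partial(0v)=(-1)^{|v|}v+0\,\partial v .
\end{equation}
These operations extend to cells; they are the chain-level form of the cone constructions in \cite{BG,ALM}. If $u$ is a $k$-cell not involving $\infty$, then $u\infty$ is the $(k+1)$-cell with $0$-source $u_0^-$, with $0$-target $\infty$, and with
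\begin{equation}\label{eq:right}
(u\infty)_i^-=u_i^-+u_{i-1}^+\infty,\qquad(u\infty)_i^+=u_{i-1}^-\infty
\end{equation}
for $1\le i\le k$. If $v$ is a $k$-cell of $K$, then $0v$ is the $(k+1)$-cell with $0$-source the vertex $0$, with $0$-target $v_0^+$, and with
\begin{equation}\label{eq:left}
\begin{aligned}
(0v)_i^-&=v_i^-+0v_{i-1}^-,&(0v)_i^+&=0v_{i-1}^+&&\text{for odd $i$},\\
(0v)_i^-&=0v_{i-1}^-,&(0v)_i^+&=v_i^++0v_{i-1}^+&&\text{for even $i$},
\end{aligned}
\end{equation}
for $1\le i\le k$. That these tables are cells follows from \eqref{eq:cone}, and visibly a cone on an atom is an atom.

Let $v$ be a $k$-cell of $K$ with $k\ge2$ even. By these formulas and (S1), the double cone $0v\infty$ is a $(k+2)$-cell
\begin{equation}\label{eq:double}
g\,e\,f\Rightarrow e',
\end{equation}
where $f$, $e$, $g$ and $e'$ are $(k+1)$-cells with top chains $0v$, $0v_{k-1}^+\infty$, $v\infty$ and $0v_{k-1}^-\infty$ respectively. A map to $C$ which inverts the spanning atoms of dimension $k+1$ will invert $e$ and $e'$, so we may ask whether it sends \eqref{eq:double} to a counit. By (A2), it does not matter whether $e$ is grouped with $g$ or with $f$. In particular, taking $v$ to be an atom, it makes sense to ask whether a spanning face of dimension $k+2$ is a counit.

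\subsection{Composites of counits}

\begin{lemma}\label{lem:counit}
Let $k\ge2$ be even. Suppose given a map to $C$ from a subcomplex of $\co_j$ containing the spanning faces of dimension at most $k+2$. If it sends those of dimension $k+1$ to invertible cells, and those of dimension $k+2$ to counits, then it sends $0v\infty$ to a counit for every $k$-cell $v$ of $K$.
\end{lemma}

\proof
By (S2), we may write $v$ as a composite $q_0\to q_1\to\cdots\to q_N$ of $k$-cells whose top chains are basis elements $a_1,\ldots,a_N$. We work in the hom-category of $\co_j$ in which $0v\infty$ is a $2$-cell. By \eqref{eq:cone} and (S1), it has objects with top chains
\begin{align*}
P_i&=a_1+\cdots+a_i+0q_i+0v_{k-2}^+\infty,\\
R_i&=a_1+\cdots+a_i+q_i\infty+0v_{k-2}^-\infty .
\end{align*}
It also has $1$-cells $f_i\colon P_{i-1}\to P_i$, $e_i\colon P_i\to R_i$ and $g_i\colon R_i\to R_{i-1}$, with top chains $0a_i$, $0q_i\infty$ and $a_i\infty$, and $2$-cells
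\[
\alpha_i\colon g_ie_if_i\Rightarrow e_{i-1}
\]
with top chains $0a_i\infty$. The nested composite of the $\alpha_i$ is a $2$-cell
\[
(g_1\cdots g_N)\,e_N\,(f_N\cdots f_1)\Rightarrow e_0,
\]
and by (S1) it is the cell \eqref{eq:double}. For $N=0$ it is the identity on $e_0$, which becomes a counit in $C$. For $N>0$ it suffices, by (A3), to show that each $\alpha_i$ becomes a counit.

By (S2) we have $\alpha_i=b\,\omega(\alpha)\,b'$. Here $\alpha\colon gef\Rightarrow e'$ is the atom $0a_i\infty$, the functor $\omega$ is a whiskering by cells of dimension at most $k$, and $b,b'$ are $(k+1)$-cells. The target $e_{i-1}$ of $\alpha_i$ has only spanning atoms in its top chain. The same is then true of $b$ and $b'$, and so they become invertible in $C$. By (A2), $\alpha_i$ becomes a counit for the factorization of its source into $b\,\omega(ge)$ and $\omega(f)\,b'$.

The top chain of $\omega(f)\,b'$ is the sum of $0a_i$ and that of $b'$. So by (S1) we have $\omega(f)\,b'=b''f_i$ and $g_ie_i=b\,\omega(ge)\,b''$, where $b''$ has the same top chain as $b'$. Thus the two factorizations differ by moving the factor $b''$, which becomes invertible, and (A2) completes the proof.
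\endproof

\subsection{Balanced fillers}

For the rest of this section we assume that every cell of $C$ of odd dimension at least $3$ has both adjoints.

\begin{proposition}\label{prop:filling}
Let $j\ge2$. Every horn $\Lambda^j_j\to X$ or $\Lambda^j_0\to X$ whose spanning faces are balanced has a balanced filler. For any filler $\tau$ of such a horn, the following are equivalent:
\begin{enumerate}[(a)]
\item $\tau$ is universal at $j$;
\item $\tau$ is universal at $0$;
\item $\tau$ is balanced;
\item $\tau$ is a right lifting if $j=2$, is thin if $j$ is odd, and is a counit if $j\ge4$ is even.
\end{enumerate}
\end{proposition}

\proof
For $j=2$ this is the definition of a dualizing $1$-cell. Let $j\ge3$, and assume the result in lower dimensions. Then the proper spanning faces are right liftings in dimension $2$, thin in odd dimensions at least $3$, and counits in even dimensions at least $4$.

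Consider a horn $\Lambda^j_j$. Let $w$ be the top atom of $K$. The missing face is $u=0w$, and the top atom of $\co_j$ is $u\infty$, which we also denote by $\tau$. For $1\le i\le j-1$ let $c_i$ be the $i$-cell $(u_{i-1}^+)\infty$. It lies in the horn, and we use the same names for cells of the horn and their images in $C$. Starting from the identity functor $W_0$ of $C$, define
\[
W_i\colon C(u_{i-1}^-,u_{i-1}^+)\to C(\tau_{i-1}^-,\tau_{i-1}^+),\qquad W_i(z)=c_i\circ W_{i-1}(z),
\]
where the composite is taken along an $(i-1)$-cell. By \eqref{eq:right} and induction, $W_{i-1}$ sends $u_{i-1}^-$ to $\tau_{i-1}^-$ and sends $u_{i-1}^+$ to the source of $c_i$, while the target of $c_i$ is $\tau_{i-1}^+$. So these functors are well defined, and $W_{j-1}$ is the context of the missing face.

We claim that $W_i$ is an equivalence for every even $i\le j-1$. Suppose that $k$ is even with $k+2\le j-1$, and that $W_k$ is an equivalence. Then
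\[
c_{k+2}\colon c_{k+1}\circ W_k(u_{k+1}^+)\Rightarrow\tau_{k+1}^+,
\]
and $W_{k+2}$ is the action of $W_k$ on a hom, followed by whiskering with $c_{k+1}$ and composing with $c_{k+2}$. It is therefore enough to show that $c_{k+2}$ is a right lifting through $c_{k+1}$.

For $k=0$, the cell $c_2$ is the spanning triangle $[0,j-1,j]$, which is a right lifting by hypothesis. For $k\ge2$, formula \eqref{eq:left} shows that $u_{k+1}^+$ is the cone $0v$ on the $k$-cell $v=w_k^+$. Thus $c_{k+2}=0v\infty$. Comparing top chains with \eqref{eq:double}, we find that $c_{k+1}=ge$ and $W_k(u_{k+1}^+)=f$. By Lemma~\ref{lem:counit}, $c_{k+2}$ is a counit, and so by (A1) it is a right lifting. This proves the claim.

If $j$ is odd, the context $W_{j-1}$ is an equivalence. By Example~\ref{ex:universal} a thin filler exists, and (a) is equivalent to (d).

If $j$ is even, then $W_{j-2}$ is an equivalence, and $W_{j-1}$ is its action on a hom followed by composition with $c_{j-1}$. A filler is therefore universal at $j$ just when its top cell is a right lifting through $c_{j-1}$. By \eqref{eq:double} with $v=w$, the cell being lifted is the invertible cell $e'$, and $c_{j-1}=ge$. Now $c_{j-1}$ has odd dimension at least $3$, and so has a right adjoint. By (A1), a universal filler exists, and again (a) is equivalent to (d).

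Finally, reverse the order of the vertices and the direction of the odd-dimensional cells of $C$. This interchanges the two outer horns and preserves the hypotheses. It preserves thinness, and by (A2) it preserves the condition of being a counit. So each of the horns $\Lambda^j_0$ under consideration also has a filler satisfying (d), and (b) is equivalent to (d). Since (c) is the conjunction of (a) and (b), the proof is complete.
\endproof

\begin{corollary}\label{cor:contractible}
If $C$ is complete, then each horn in Proposition~\ref{prop:filling} has a contractible space of balanced fillers.
\end{corollary}

\proof
By symmetry we need only consider $\Lambda^j_j$. The fillers form the space of objects of the comma category $W\downarrow c$, taken in the underlying $(\infty,1)$-categories. A universal filler is a terminal object. One exists, and universality is invariant under equivalence, so the universal fillers are exactly the terminal objects. These form a contractible space.
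\endproof

\begin{lemma}\label{lem:degenerate}
Every degeneracy of a balanced simplex is balanced.
\end{lemma}

\proof
Let $\tau$ be balanced and let $s_i\tau$ have dimension $j$. Its proper spanning faces are spanning faces of $\tau$ or degeneracies of proper ones, so by induction they are balanced. If $j=2$, then $s_i\tau$ is a right lifting through an identity or a right extension along one, and Proposition~\ref{prop:filling} applies. If $j$ is odd, then $s_i\tau$ is thin. If $j\ge4$ is even, then $\tau$ is thin, so $s_i\tau$ and all of its faces of dimension $j-1$ are thin. In this case every cell in \eqref{eq:double} is invertible, and so $s_i\tau$ is a counit. In each case $s_i\tau$ is balanced by Proposition~\ref{prop:filling}.
\endproof

\section{Paracyclic structure on nerves}

\subsection{The classification}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $C$ be a complete $n$-category. Its Street nerve admits a paracyclic structure if and only if:
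\begin{enumerate}[(a)]
\item $C$ is $*$-autonomous; and
\item every cell of $C$ of odd dimension at least $3$ has a left and a right adjoint.
\end{enumerate}
When these conditions hold, the space of paracyclic structures is contractible.
\end{theorem}

\proof
The conditions are necessary by Proposition~\ref{prop:balanced} and Theorem~\ref{thm:adjoints}. Suppose that they hold, and put $X=NC$.

The forgetful functor from paracyclic spaces to simplicial spaces has a right adjoint $R$, given by $(RX)_m=\Map(B_m,X)$. Here the \emph{band} $B_m$ is the simplicial set underlying the representable presheaf $\Lambda_\infty(-,[m])$. Its $j$-simplices are the sequences of integers
\[
i_0\le i_1\le\cdots\le i_j\le i_0+m+1,
\]
and the counit $RX\to X$ is restriction to the simplex $\Delta^m$ on the vertices $0,\ldots,m$. Call a simplex of $B_m$ \emph{wide} if $i_j=i_0+m+1$. Let $\widetilde X_m\subseteq(RX)_m$ be the union of the components consisting of those maps which send every wide simplex to a balanced one. Morphisms of $\Lambda_\infty$ preserve wide simplices, so $\widetilde X$ is a paracyclic subspace of $RX$. By Lemma~\ref{lem:degenerate}, membership of $\widetilde X_m$ can be tested on the non-degenerate wide simplices.

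We first show that $\widetilde X_m\to X_m$ is an equivalence. For $a\le0$ and $b\ge m$, let $B[a,b]$ be the full subcomplex of $B_m$ on the vertices from $a$ to $b$. Then $B[0,m]=\Delta^m$ has no wide simplices, and $B_m$ is the union of the $B[a,b]$.

The non-degenerate simplices added in passing from $B[a,b]$ to $B[a-1,b]$ are those with first vertex $a-1$. They come in pairs, each consisting of a wide simplex $G$, with last vertex $a+m$, and the last face of $G$. Taking these pairs in order of dimension, we attach each $G$ along its horn $\Lambda^j_j$, where $j$ is the dimension of $G$. The spanning faces of this horn are wide simplices which have already been attached.

At each step, the space of ways to extend a given map so that $G$ becomes balanced is contractible. For $j=1$ it is the space of dualizing $1$-cells with a given target, and this follows from (a) and Lemma~\ref{lem:dualizing}. For $j\ge2$ it is Corollary~\ref{cor:contractible}. The passage from $B[a,b]$ to $B[a,b+1]$ is symmetric, using the horns $\Lambda^j_0$. Thus $\widetilde X_m$ is the limit of a tower of equivalences ending at $X_m$. This proves that $\widetilde X\to X$ is an equivalence of simplicial spaces, and so $X$ has a paracyclic structure.

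For uniqueness, observe that a paracyclic structure on $X$ is a paracyclic space $Y$ with a simplicial equivalence $Y\to X$. By adjunction, these form a full subgroupoid of the category of paracyclic spaces over $RX$. The map $Y\to RX$ sends $y\in Y_m$ to the map $B_m\to X$ given by the action of $\Lambda_\infty$ on $y$. A wide simplex of $B_m$ is the extra degeneracy of its face $d_0$, so its image is balanced by Proposition~\ref{prop:balanced}. Hence $Y\to RX$ factors through $\widetilde X$, and the space of such factorizations is contractible since $\widetilde X\to RX$ is a monomorphism. Thus $\widetilde X$ is a terminal object of the groupoid of paracyclic structures, which is therefore contractible.
\endproof

\begin{remark}
The necessity of the conditions was proved without completeness. So if the ordinary Street nerve of a strict $n$-category is a paracyclic or cyclic set, then (a) and (b) hold. Conversely, if they hold then the completion has a paracyclic nerve. The uniqueness does depend on completeness: the nerve of an ordinary groupoid can already carry several paracyclic structures \cite[Section~5.1]{GLS}.
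\end{remark}

\begin{corollary}\label{cor:functor}
On the $\infty$-category of complete $n$-categories in which all odd-dimensional cells have both adjoints, the Street nerve lifts to a functor with values in paracyclic spaces.
\end{corollary}

\proof
The identities are dualizing, so by Lemma~\ref{lem:dualizing} the dualizing $1$-cells are the invertible ones. By (A1) and Proposition~\ref{prop:filling}, a simplex is balanced just when its spanning faces are thin in odd dimensions and counits in even dimensions. Every functor preserves these conditions, so $\widetilde X$ is a subfunctor of $RX$.
\endproof

This applies in particular to all $(\infty,n)$-categories with adjoints in the sense of \cite{Lurie}, provided that $n$ is even. For arbitrary $n$ it applies to those in which the top-dimensional cells also have adjoints, and in particular to the $(n+1)$-category obtained by delooping a symmetric monoidal $(\infty,n)$-category with duals when $n$ is odd. The parity restriction is forced, as Example~\ref{ex:odd} explains; accordingly, the statement in the introduction about categories with adjoints refers to adjoints for cells of all dimensions up to the greatest odd one.

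\subsection{Cyclic structure}

The automorphism $T$ defines an action of the circle group $B\bbz$ on $\Lambda_\infty$, whose quotient is the cyclic category $\Lambda$. Cyclic spaces are accordingly the homotopy fixed points for the induced action on paracyclic spaces \cite[Appendix~B]{NS}. Let $\mathcal N$ be the space of those simplicial spaces which are nerves of complete $n$-categories satisfying conditions (a) and (b) of Theorem~\ref{thm:main}.

\begin{corollary}
The circle acts on $\mathcal N$, and its orbit through $NC$ is the loop given by the automorphism $T$. The nerve of a complete $n$-category $C$ can have a cyclic structure only if (a) and (b) hold. When they do, the space of cyclic structures is the fibre of $\mathcal N^{hB\bbz}\to\mathcal N$ over $NC$.
\end{corollary}

\proof
Let $\mathcal N'$ be the space of paracyclic spaces whose underlying simplicial space is the nerve of a complete $n$-category. By Theorem~\ref{thm:main}, the forgetful map is an equivalence $\mathcal N'\to\mathcal N$. Now $\mathcal N'$ is a union of components of the space of all paracyclic spaces, so it is stable under the connected group $B\bbz$. Its homotopy fixed points are the cyclic spaces whose underlying paracyclic space lies in $\mathcal N'$.
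\endproof

We have not attempted to describe this action by explicit coherence data. For monoidal categories, the coherence conditions for cyclic duality are studied in \cite{EM,MW}.

\subsection{Examples}

\begin{example}\label{ex:odd}
For $n=2$, condition (b) is vacuous. So the $(\infty,2)$-categories with paracyclic nerve are exactly the $*$-autonomous ones. If $n\ge3$ is odd, then an $n$-cell with an adjoint is invertible. An $n$-category with paracyclic nerve therefore has no non-invertible $n$-cells. This is the higher form of the fact \cite{GLS} that a category with paracyclic nerve is a groupoid.
\end{example}

\begin{example}
Let $V$ be an $E_k$-monoidal $(\infty,1)$-category, and let $B^kV$ be the complete $(k+1)$-category obtained by delooping it $k$ times. Its $k$-cells are the objects of $V$, and its $(k+1)$-cells are the morphisms. Theorem~\ref{thm:main} says that $N(B^kV)$ is paracyclic precisely when:
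\begin{itemize}
\item $V$ is $*$-autonomous, if $k=1$;
\item every morphism of $V$ is invertible, if $k\ge2$ is even;
\item every object of $V$ has a dual, if $k\ge3$ is odd.
\end{itemize}
Thus a symmetric monoidal category which is $*$-autonomous but not compact closed has a paracyclic nerve after one delooping, and after no greater number of deloopings.
\end{example}

\begin{example}
Return to a commutative monoid $M$, regarded as a strict $n$-category. A $j$-simplex of its nerve assigns an element of $M$ to each $(n+1)$-element subset of $[j]$, subject to the cocycle condition on each $(n+2)$-element subset. For even $n\ge2$, the morphisms of $\Lambda$ act by pullback, assigning zero to the subsets on which they are not injective. This preserves the cocycle condition, since cyclically adjacent faces of an $(n+1)$-simplex have opposite parity. So the nerve is a cyclic set for every $M$. For odd $n\ge3$, Theorem~\ref{thm:adjoints} shows that the nerve cannot even be paracyclic unless $M$ is a group.
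\end{example}

\end{document}
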